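\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Sl}{Corollary}[section]
\newtheorem{Zam}{Remark}[section]
\newtheorem{Hyp}{Conjecture}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The Bourgain--Kontorovich theorem at Hensley's threshold for almost all sequences of alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hensley conjectured that the denominators of continued fractions with restricted partial quotients fill out the integers once the corresponding Cantor set has dimension greater than $1/2$. We prove that $1/2$ is the true threshold for almost all sequences of alphabets of long blocks. This gives Cantor sets with bounded partial quotients and dimension arbitrarily close to $1/2$ whose denominators omit only $O(N^{1-c})$ integers up to $N$. Earlier positive proportion theorems, which concern a fixed alphabet, need dimension above $0.77$. We also prove that, above the same threshold, a random finitely generated semigroup represents \emph{every} integer in an exponentially long range. The conjecture for a fixed alphabet remains open.

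\noindent\textbf{Bibliography:} 22 titles.

\noindent\textbf{Key words and phrases:} continued fraction, continuant, trigonometric sum, Zaremba's conjecture, Hensley's conjecture.
\end{abstract}

\section{History of the question}

A \emph{word} is a finite sequence $w=(d_1,\ldots,d_k)$ of positive integers. We write
$$[w]=\cfrac{1}{d_1+\cfrac{1}{\ddots+\cfrac{1}{d_k}}},$$
and the reduced denominator $\K{w}$ of this fraction is the \emph{continuant} of $w$. For a finite alphabet $\A\subset\mathbb N$, let $\D_\A$ be the set of continuants of words in $\A$. Let $\delta_\A$ be the Hausdorff dimension of the set of infinite continued fractions in $\A$.

\begin{Hyp}[Zaremba \cite{Z}]
For some $A$, probably $A=5$, we have $\D_{\{1,\ldots,A\}}=\mathbb N$.
\end{Hyp}

About $N^{2\delta_\A}$ words in $\A$ have continuant at most $N$. Thus $\D_\A$ has density zero when $\delta_\A<1/2$. Hensley proposed that this is the only restriction.

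\begin{Hyp}[Hensley \cite{Hen}]\label{hen}
If $\delta_\A>1/2$, then $\D_\A$ contains all large integers.
\end{Hyp}

This has to be corrected for congruence obstructions \cite{BK}, and some semigroups also miss squares \cite{RS}. The threshold $1/2$ is still expected to be right for statements about density. The first such statement was the following.

\begin{Th}[Bourgain and Kontorovich \cite{BK}]
If $\delta_\A>307/312$, then $\D_\A$ contains almost all integers that satisfy the necessary congruence conditions.
\end{Th}

Much of the later work has moved the bound on $\delta_\A$ towards $1/2$. Frolenkov and Kan \cite{FK} obtained a positive proportion for $\delta_\A>5/6$. In that range Huang \cite{Hu} obtained density one, and the exceptional set was reduced to $O(N^{1-c})$ in \cite{MOW}. Our starting point is the next step.

\begin{Th}[Kan \cite{K3}]
If $\delta_\A>4/5$, then $\D_\A$ contains a positive proportion of the integers.
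\end{Th}

Kan later reached $0.7807\ldots$ \cite{K5} and $0.7748\ldots$ \cite{K6}.

For an individual denominator $q$, Korobov \cite{Ko} found partial quotients of size $O(\log q)$ when $q$ is prime, and this was improved in \cite{MMS}. The recent preprints of Shkredov \cite{Sh} and Zhang \cite{Zh} announce Zaremba's conjecture with a very large $A$. They concern dimensions close to $1$, and we do not use them.

\section{Main results}

Our letters are blocks of partial quotients, and the alphabet may change from one position to the next. For an integer $X$ put
$$\Sigma=\{\,w:\ w\text{ has even length},\ X\le\K w<2X\,\}.$$
Let $B=(B_1,B_2,\ldots)$ be a sequence of subsets of $\Sigma$, each with $R$ elements. Put
$$\Omega_n=\{b_1b_2\cdots b_n:\ b_i\in B_i\},\qquad
\D_B(N)=\{\K w\le N:\ w\in\Omega_n\text{ for some }n\ge1\}.$$
All partial quotients that occur are less than $2X$. The Hausdorff dimension $\delta_B$ of the Cantor set $\{[b_1b_2\cdots]:b_i\in B_i\}$ satisfies (Lemma \ref{dim})
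\begin{equation}\label{delta}
\frac{\log R}{2\log 4X}\le\delta_B\le\frac{\log R}{2\log X}.
\end{equation}
So Hensley's threshold corresponds to $R\approx X$. ``Almost every $B$'' refers to independent uniform choices of the $R$-element sets $B_i$.

\begin{Th}\label{main}
There is an absolute constant $C$ with the following property. Let $CX\le R\le|\Sigma|$. Then there is $c=c(X)>0$ such that for almost every $B$
$$N-|\D_B(N)|\ll_B N^{1-c}.$$
Moreover, all but $O_B(N^{1-c})$ integers $k\le N$ are the denominator of
$$\gg k^{\frac{\log R}{\log 4X}-1}/\log\log k$$
distinct fractions $[w]$ with $w\in\bigcup_n\Omega_n$.
\end{Th}

The condition on $R$ is sharp up to the value of $C$. Below the threshold we obtain the expected number of denominators.

\begin{Th}\label{sub}
Let $X\ge C$ and $2\le R\le X$. For almost every $B$ and all large $N$,
$$N^{\log(R/24)/\log4X}\ll|\D_B(N)|\ll N^{\log R/\log X}.$$
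The upper bound holds for every $B$. Both exponents are $2\delta_B+O(1/\log X)$.
\end{Th}

\begin{Zam}
Taking $R=\lceil CX\rceil$ and $X$ large gives density one with $\delta_B<1/2+\epsilon$, for any prescribed $\epsilon>0$. The words are not selected independently of each other: all of them use the same alphabets, and $\D_B(N)$ depends on only $O(\log N)$ random bits.
\end{Zam}

The next result concerns a single alphabet of blocks and has no exceptional set.

\begin{Th}\label{every}
Let $1/2<s<1$ and $\epsilon=(2s-1)/20$, and let $X$ be large in terms of $s$. Form a set $\B$ by keeping each nonempty word of continuant at most $X$ independently with probability $X^{2s-2}$. With probability at least $1-\exp(-X^{\epsilon})$, every integer $q$ with
$$X^{2/\epsilon}\le q\le\exp(X^{\epsilon/4})$$
is the continuant of a concatenation of words from $\B$. For each fixed $s'>s$, the limit set of $\B$ has dimension at most $s'$ with probability tending to $1$ as $X\to\infty$.
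\end{Th}

\begin{Sl}\label{cor}
For every $s>1/2$ there is a set $\B$ of words with $\sum_{b\in\B}\K b^{-2s}<1$ such that every large $q$ is the continuant of a concatenation of words $b\in\B$ with $\K b\le(\log q)^{O_s(1)}$. For $s\le1/2$ there is no such set.
\end{Sl}

\begin{Zam}
These results fall short of Conjecture \ref{hen}. Constant sequences $B$ have probability zero when $R<|\Sigma|$, the range in Theorem \ref{every} is finite, and the set in Corollary \ref{cor} is infinite. We do not lower the threshold for any given alphabet such as $\{1,2\}$.
\end{Zam}

The value $1/2$ arises as follows. A word is determined by its continuant together with either of its halves. Hence prescribing one of the $\asymp X^2$ letters at a position should raise the probability of a given continuant by a factor of at most about $X$, and not $X^2$ (Lemma \ref{atom}). Two words of $\Omega_n$ share a letter at a given position with probability $1/R$. The two effects balance at $R\approx X$.

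\section{Acknowledgements}

The use of the circle method in this problem is due to \cite{BK}. The determinant argument in Lemma \ref{minorJ} is a simple case of those in \cite{BK,FK,K3}. Section \ref{major} adapts the uniform estimates for twisted transfer operators of \cite{Do,MOW} to words with prescribed letters. It uses the multiplicity argument of \cite{SX} and a bilinear form of the kind studied in \cite{BD}. The two halves of an expansion play a central role in \cite{MMS}, and the count of numerators with a large partial quotient goes back to \cite{Ko}. Inequality (\ref{spread}) says that a certain hypergraph is spread, in the sense used in \cite{FKNP}.

\section{Notation}

We write $e(x)=\exp(2\pi ix)$ and $\widehat f(\tau)=\int f(x)e(-x\tau)\,dx$. The reversal of $w$ is $\overleftarrow w$. The empty word has $\K w=1$ and $[w]=0$. We put $G_q=SL_2(\Z/q\Z)$ and
$$\varphi_2(q)=q^2\prod_{p\mid q}(1-p^{-2}),\qquad \gamma(q)=\mu(q)/\varphi_2(q).$$
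The absolute constant $C_0\ge2$ is defined in Lemma \ref{sl2}, and
$$\epsilon_0=\frac1{1200C_0},\qquad \eta=\frac{\epsilon_0}{100}.$$
The constant $C$ is taken large in terms of these. Since $|\Sigma|=\sum_{X\le d<2X}\varphi(d)\sim9X^2/\pi^2$, the hypotheses of Theorems \ref{main} and \ref{sub} force $X$ to be large. In particular,
\begin{equation}\label{sigma}
X^2/2\le|\Sigma|\le X^2 .
\end{equation}
In Sections \ref{ens}--\ref{end}, implied constants and the small constants $c>0$ may depend on $X$, unless they are called absolute. Expectation over $B$ is denoted by $\E_B$.

\section{Continuants and matrices}

For a nonempty word $w=(d_1,\ldots,d_k)$ put
$$g_w=\begin{pmatrix}0&1\\1&d_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&d_k\end{pmatrix}=\begin{pmatrix}a&b\\c&d\end{pmatrix}.$$
The following facts are classical. The largest entry is $d=\K w=\K{\overleftarrow w}$, and $b/d=[w]$, $c/d=[\overleftarrow w]$. A word of even length is determined by either of these two fractions. Also
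\begin{equation}\label{mult}
\K u\K v\le\K{uv}\le2\K u\K v .
\end{equation}
The cylinder $I(w)=\{(ay+b)/(cy+d):0\le y\le1\}$ contains $[wz]$ for every word $z$, and
\begin{equation}\label{cyl}
\tfrac12\K w^{-2}\le|I(w)|<\K w^{-2}.
\end{equation}
Two cylinders have disjoint interiors unless one word is a prefix of the other.

For $x\in[0,1]$ put
$$j(x,w)=xb+d=\K w(1+x[w]),\qquad x\cdot w=\frac{xa+c}{xb+d}\in I(\overleftarrow w).$$
Then $(x,1)g_w=j(x,w)\,(x\cdot w,1)$, and therefore
\begin{equation}\label{coc}
j(x,uv)=j(x,u)\,j(x\cdot u,v),\qquad|\partial_x\log j(x,w)|\le1,\qquad|\partial_x(x\cdot w)|\le\K w^{-2}.
\end{equation}

The matrices $T_1=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $T_2=\left(\begin{smallmatrix}0&-1\\1&2\end{smallmatrix}\right)$ generate $SL_2(\Z)$. Below, $\pi$ always denotes an irreducible unitary representation of $SL_2(\Z)$ that factors through some $G_q$. The least such $q$ is its \emph{level}.

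\begin{Le}\label{sl2}
The following hold with absolute constants $C_0\ge2$ and $\tau_0>0$, and with absolute implied constants.

(a) If $H\ge q^{C_0}$, then each element of $G_q$ has $O(H^2/|G_q|)$ preimages in $SL_2(\Z)$ with all entries at most $H$ in absolute value.

(b) If $\pi$ is nontrivial and $\phi$ is a unit vector, then $\|\pi(T_i)\phi-\phi\|\ge\tau_0$ for $i=1$ or $i=2$.

(c) If $\pi$ has level $q$, then $\dim\pi\gg q^{1/2}$.
\end{Le}

Proof. Parts (a) and (b) are standard consequences of Selberg's bound $\lambda_1\ge3/16$ \cite{Se}. Part (b) is property $(\tau)$ for congruence subgroups \cite[Chapter 4]{Lu}. Part (a) follows from lattice point counting with a power saving, uniformly in congruence subgroups and their cosets \cite{GN}.

For (c), first let $q=p^k$. The conjugates of $T_1^{p^{k-1}}$ generate the kernel of $G_{p^k}\to G_{p^{k-1}}$, so $\pi(T_1)$ has an eigenvalue of exact order $p^k$. Since $T_1$ is conjugate to $T_1^{u^2}$ for every unit $u$, there are at least $\varphi(p^k)/4\ge p^k/8$ distinct eigenvalues. In general $\pi$ is a tensor product of such representations, one for each prime dividing $q$. Hence $\dim\pi\ge q\prod_{p\mid q}8^{-1}\gg q^{1/2}$. The lemma is proved.

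\section{Basic properties of the ensemble $\Omega_n$}\label{ens}

We call the elements of $\Sigma$ \emph{letters}. A nonempty word of even length has continuant at least $2$. By (\ref{mult}), no letter is a proper prefix or suffix of another, so a concatenation of letters determines them. A concatenation $w$ of $n$ letters satisfies
\begin{equation}\label{size}
X^n\le\K w\le(4X)^n.
\end{equation}

\begin{Le}\label{dim}
The inequalities (\ref{delta}) hold for every $B$.
\end{Le}

Proof. The $R^n$ cylinders $I(w)$, $w\in\Omega_n$, cover the Cantor set and have length at most $X^{-2n}$. This gives the upper bound. Assign mass $R^{-n}$ to each of them. An interval of length $\frac12(4X)^{-2n}$ meets at most three, so the mass distribution principle gives the lower bound. The lemma is proved.

For a function $\Phi$ on words put $A_n\Phi=R^{-n}\sum_{w\in\Omega_n}\Phi(w)$. Let $J\subset\{1,\ldots,n\}$. A \emph{$J$-word} is a random word $b_1\cdots b_n$ in which the letters $b_i$ with $i\in J$ are prescribed, and the others are independent and uniform in $\Sigma$. Positions outside $J$ are called \emph{free}.

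\begin{Le}\label{pair}
There is $\rho\in[0,1/R]$ such that for every $\Phi$
$$\E_B|A_n\Phi|^2=\sum_J\rho^{|J|}(1-\rho)^{n-|J|}\ |\Sigma|^{-|J|}\sum_{(b_i)_{i\in J}}|\E\,\Phi(w)|^2,$$
where $w$ is the $J$-word with prescribed letters $b_i$.
\end{Le}

Proof. Choose $B_i$ at random, and then two independent uniform elements of $B_i$. They coincide with probability $1/R$, and their joint law is invariant under permutations of $\Sigma$. The same law is obtained by taking one uniform letter twice with probability $\rho$, and two independent uniform letters otherwise, where $1-\rho=(1-1/R)/(1-1/|\Sigma|)$. Expand the square and apply this independently at each position. The lemma is proved.

\begin{Le}\label{atom}
For every $J$-word $w$ and every integer $k$,
$$\PP(\K w=k)\le6^nX^{|J|+2-n}.$$
\end{Le}

Proof. We may assume $k\le(4X)^n$. Put $\lambda=\log4/\log X$ and $h=\lceil(1+\lambda)n/2\rceil$, so that $X^{2h}\ge k$. Suppose two of our words have continuant $k$ and the same first $h$ letters. Their fractions have denominator $k$ and lie in an interval of length less than $1/k$, so the words coincide. By reversal, the same holds for the last $h$ letters.

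Hence $\PP(\K w=k)\le|\Sigma|^{-f}$, where $f$ is the number of free positions among the last $n-h$, or among the first $n-h$, as we please. These two groups are disjoint and contain at least $n-\lambda n-2$ positions in total. So we can take $2f\ge n-\lambda n-2-|J|$, and $f\le n/2$. By (\ref{sigma}), $|\Sigma|^{-f}\le2^{n/2}4^nX^{|J|+2-n}$. The lemma is proved.

\section{Sufficient conditions for Theorem \ref{main}}

Let $\nu_n(k)$ be the proportion of $w\in\Omega_n$ with $\K w=k$, and let $r=\sum_{n\ge1}\nu_n$. Consecutive terms of a sequence $1,\K{b_1},\K{b_1b_2},\ldots$ have ratio in $[X,4X)$. Therefore, for $y>0$ and $N>1$,
\begin{equation}\label{renew}
\sum_{y\le k<3y}r(k)\le1,\qquad\sum_{N\le k<4XN}r(k)\ge1.
\end{equation}

Fix smooth functions $\psi,\chi:\mathbb R\to[0,1]$. The function $\psi$ equals $1$ on $[1,4X]$ and is supported in $[1/2,8X]$. The function $\chi$ is even, equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Fix $t_0\in(0,1)$, sufficiently small in terms of $X$.

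Let $N$ be large and $Q=N^\eta$. Let $\mathcal N$ be the set of $n$ with
\begin{equation}\label{range}
(4X)^n\ge N/2,\qquad X^n\le8XN.
\end{equation}
Only these $n$ contribute to $r(k)\psi(k/N)$, and they satisfy $n\asymp\log N$. Put
$$S_n(\theta)=\sum_k\nu_n(k)\psi(k/N)e(k\theta),\qquad S=\sum_{n\in\mathcal N}S_n,$$
$$\m=\{\theta\in\mathbb R/\Z:\ |\theta-a/q|>Q/N\text{ for all }a\in\Z,\ 1\le q\le Q\},$$
$$\Phi_{a,q,t}(w)=\bigl(e(a\K w/q)-\gamma(q)\chi(t/t_0)\bigr)\K w^{it},$$
$$Z=\sum_{n\in\mathcal N}\ \sum_{q\le Q}\ \sideset{}{^*}\sum_{a\bmod q}\ \int_{\mathbb R}|A_n\Phi_{a,q,t}|\,(1+|t|/Q)^{-6}\,dt.$$
The star means that $(a,q)=1$.

\begin{Le}\label{suff}
Suppose that for some $c>0$ and all large powers of two $N$,
\begin{equation}\label{cond}
\int_\m|S(\theta)|^2d\theta\le N^{-1-c},\qquad Z\le N^{-c}.
\end{equation}
Then the conclusions of Theorem \ref{main} hold for $B$.
\end{Le}

Proof. Let $W(\theta)$ be the sum of $\chi((\theta-a/q)N/Q)$ over all reduced fractions with $q\le Q$. The summands have disjoint supports, so $0\le W\le1$, and $W=1$ outside $\m$. For $N\le k\le4XN$ write
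$$r(k)=M(k)+\mathcal E(k),\qquad M(k)=\int_0^1S(\theta)W(\theta)e(-k\theta)\,d\theta.$$
By Parseval's identity, $\sum_k|\mathcal E(k)|^2\le N^{-1-c}$.

Integrating over each arc gives
$$M(k)=\sum_{n\in\mathcal N}\sum_{q\le Q}\ \sideset{}{^*}\sum_{a\bmod q}e(-ak/q)\sum_l\nu_n(l)e(al/q)F_k(\log l),$$
where
$$F_k(y)=\psi(e^y/N)\,\frac QN\,\widehat\chi\Bigl(\frac{(k-e^y)Q}N\Bigr).$$
The $i$-th derivative of $F_k$ has $L^1$ norm $O_i(Q^i/N)$. Hence $F_k(y)=\int\widetilde F_k(t)e^{ity}dt$ with $|\widetilde F_k(t)|\ll N^{-1}(1+|t|/Q)^{-6}$. Insert this, and replace $e(al/q)$ by $\gamma(q)\chi(t/t_0)$ at a cost of $O(Z/N)$. We obtain
$$M(k)=\Bigl(\sum_{q\le Q}\gamma(q)c_q(k)\Bigr)\int F_k(y)p(y)\,dy+O(Z/N).$$
Here $c_q$ is the Ramanujan sum, and
$$p(y)=\sum_{n\in\mathcal N}\sum_l\nu_n(l)\,\frac1{2\pi}\int\chi(t/t_0)e^{it(y-\log l)}dt.$$
The function $p$ is real. The first inequality in (\ref{renew}) gives $|p|\ll1$ and $|p'|\ll t_0$, with absolute constants.

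Since $\int\widehat\chi=1$, the substitution $x=e^y$ gives $\int F_kp=p(\log k)/k+O(1/(QN))$. The Euler product gives $\sum_{q\ge1}\gamma(q)c_q(k)=\zeta(2)\varphi(k)/k$. The terms with $q>Q$ contribute $\ll\sum_{q>Q}(q,k)q^{-2}\ll Q^{-1/2}$. After decreasing $c$, we have
\begin{equation}\label{asym}
M(k)=\zeta(2)\frac{\varphi(k)}k\cdot\frac{p(\log k)}k+O(N^{-1-c}).
\end{equation}

Now sum over $N\le k<4XN$. We have $\sum|\mathcal E(k)|=o(1)$ and $\zeta(2)<2$. So the second inequality in (\ref{renew}) shows that $p\ge1/(2\log4X)$ at some point of $[\log N,\log4XN]$. As $t_0$ is small, $p\ge1/(4\log4X)$ on this whole interval. Thus $M(k)\gg1/(N\log\log N)$. The bound for $\sum|\mathcal E(k)|^2$ then gives
$$r(k)\gg\frac1{k\log\log k}$$
for all but $O(N^{1-c/2})$ integers $k\in[N,2N]$.

By (\ref{size}), one word contributes at most $R^{-\log k/\log4X}$ to $r(k)$. This gives the stated multiplicity, and it remains to sum over powers of two. The lemma is proved.

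In the next two sections we assume $R\ge CX$ and estimate the expectations of the two quantities in (\ref{cond}).

\section{The trigonometric sum on the minor arcs}

\begin{Le}\label{minorJ}
Let $n\in\mathcal N$ and $|J|\le\eta n/10$. Then every $J$-word satisfies
$$\int_\m\bigl|\E\,\psi(\K w/N)e(\theta\K w)\bigr|^2d\theta\ll2^{-n}N^{-1}.$$
\end{Le}

Proof. Write $\psi(x)=\int\widehat\psi(\tau)e(\tau x)\,d\tau$. The range $|\tau|>Q/2$ contributes $O(N^{-2})$. It is therefore enough to bound $\int_{\m'}|\E\,e(\theta\K w)|^2d\theta$, where $\m'$ is defined like $\m$ with $Q/(2N)$ in place of $Q/N$.

Put $m=\lfloor\eta n/5\rfloor$, $U=(4X)^m$ and $V=(4X)^{n-m}$. By (\ref{range}), for large $N$,
$$UV\ge N/2,\qquad16U^2\le Q,\qquad4U<V.$$
Write $w=uv$, where $v$ consists of the last $m$ letters. Let $x$ be the bottom row of $g_u$, and $y$ the right column of $g_v$. These are independent primitive vectors. They determine $u$ and $v$, their coordinates are at most $V$ and $U$ respectively, and $\K w=x_1y_1+x_2y_2$.

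Put $F(\xi)=\E\,e(x_1\xi_1+x_2\xi_2)$ for $\xi\in\mathbb R^2/\Z^2$. By the Cauchy--Schwarz inequality, $|\E\,e(\theta\K w)|^2\le\E|F(\theta y)|^2$. Sobolev's inequality in each variable gives
$$|F(\xi)|^2\ll V^2\int_{|\zeta-\xi|_\infty\le1/V}G(\zeta)\,d\zeta,\qquad G=\sum_{i,l\in\{0,1\}}V^{-2(i+l)}|\partial_1^i\partial_2^lF|^2.$$
By Parseval's identity, $\int G\ll\max_{u_0}\PP(u=u_0)$.

Fix $\zeta$, and let $\Theta(y)$ be the set of $\theta\in\m'$ for which $\theta y$ is within $1/V$ of $\zeta$ modulo $\Z^2$. If $\theta\in\Theta(y)$ and $\theta'\in\Theta(y')$, then
$$|\theta y-\theta'y'-z|_\infty\le2/V$$
for some $z\in\Z^2$. Taking the determinant with $y'$, we get
$$|\theta\det(y,y')-\det(z,y')|\le4U/V\le8U^2/N\le Q/(2N).$$
If $y\ne y'$, then $1\le|\det(y,y')|\le U^2\le Q$, which contradicts $\theta\in\m'$. So $\Theta(y)$ is nonempty for at most one $y$. If $y=y'$, then $\det(z,y)=0$, so $z$ is an integer multiple of $y$. Then $\theta-\theta'$ is within $2/(VX^m)$ of an integer. So $\Theta(y)$ has measure at most $4/(VX^m)$.

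Combining these facts with (\ref{sigma}) and (\ref{range}), we find
$$\int_{\m'}\E|F(\theta y)|^2d\theta\ll\frac V{X^m}\,|\Sigma|^{|J|-n}\le8^nX^{2|J|-2m-n}\ll\frac{(32X^{-\eta/5})^n}N.$$
Since $X$ is large, $32X^{-\eta/5}\le1/2$. The lemma is proved.

\begin{Th}\label{minor}
We have $\E_B\int_\m|S(\theta)|^2d\theta\ll N^{-1-c}$.
\end{Th}

Proof. Apply Lemma \ref{pair} to $S_n(\theta)$ and integrate over $\m$. By Lemma \ref{minorJ}, the sets with $|J|\le\eta n/10$ contribute $O(2^{-n}N^{-1})$.

For the other sets, extend the integral to the whole circle. By Parseval's identity it is at most $\max_k\PP(\K w=k)$. By Lemma \ref{atom} and (\ref{range}), these sets contribute at most
$$\sum_{|J|>\eta n/10}R^{-|J|}\,6^nX^{|J|+2-n}\le X^{2-n}12^nC^{-\eta n/10}\ll\frac{(48C^{-\eta/10})^n}N\le\frac{2^{-n}}N.$$
There are $O(\log N)$ values of $n$, and $n\gg\log N$ for each of them. The theorem is proved.

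\section{The trigonometric sum on the major arcs}\label{major}

In the next three lemmas $w$ is a $J$-word, $\pi$ has level $q$, and $t$ is real. We estimate the norm of the operator
$$\mathcal T=\E\,\K w^{it}\pi(g_w)$$
in terms of $Y=\max(q,|t|)$. For an interval $I$ of positions, let $w_I$ be the corresponding part of $w$. Call $I$ \emph{$\kappa$-contracting} if
$$\bigl\|\E\,j(x,w_Iz)^{it}\,\pi(g_{w_I})\bigr\|\le\kappa\qquad\text{for all }x\in[0,1]\text{ and all words }z.$$

\begin{Le}\label{iter}
Let $\ell\ge1$ and $\vartheta=(1+|t|)^{1/2}X^{-\ell}\le1/2$. Suppose that $\{1,\ldots,n\}$ contains $m$ disjoint intervals, each consisting of a $\kappa$-contracting interval followed by $\ell$ more positions. Then $\|\mathcal T\|\le(\kappa+2\vartheta)^m$.
\end{Le}

Proof. For a $C^1$ function $\phi$ from $[0,1]$ to the space of $\pi$, put
$$(\mathcal L_I\phi)(x)=\E\,j(x,w_I)^{it}\pi(g_{w_I})\phi(x\cdot w_I),\qquad
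\|\phi\|_*=\max\Bigl(\|\phi\|_\infty,\frac{\vartheta\|\phi'\|_\infty}{1+|t|}\Bigr).$$
By (\ref{coc}) and independence, the operator of a union of adjacent intervals is the product of their operators. For a constant function $\phi$, the vector $\mathcal T\phi$ is the value of $\mathcal L_{\{1,\ldots,n\}}\phi$ at $0$. Again by (\ref{coc}),
$$\|\mathcal L_I\phi\|_\infty\le\|\phi\|_*,\qquad
\frac{\vartheta\|(\mathcal L_I\phi)'\|_\infty}{1+|t|}\le(\vartheta+X^{-2|I|})\|\phi\|_*.$$
So no $\mathcal L_I$ increases the norm $\|\cdot\|_*$.

Let $I$ be one of the $m$ given intervals. The second bound above is then at most $2\vartheta\|\phi\|_*$. Let $z$ consist of the last $\ell$ letters of $w_I$. Replacing $\phi(x\cdot w_I)$ by $\phi(0\cdot z)$ costs at most $X^{-2\ell}\|\phi'\|_\infty\le\vartheta\|\phi\|_*$. Conditioning on $z$ now gives $\|\mathcal L_I\phi\|_\infty\le(\kappa+\vartheta)\|\phi\|_*$. The lemma is proved.

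\begin{Le}\label{large}
If $|J|\le\epsilon_0n$ and $X\le Y\le X^{\epsilon_0n}$, then $\|\mathcal T\|\le X^{-\epsilon_0n}$.
\end{Le}

Proof. Implied constants in this proof are absolute. Put $L=\lceil C_0\log Y/\log X\rceil$, so that $Y^{C_0}\le X^L\le Y^{2C_0}$ and $3L\le n$. Let $I$ be an interval of $2L$ positions, of which $f$ lie in $J$. We claim that $I$ is $\kappa$-contracting with
\begin{equation}\label{kappa}
\kappa^2\ll32^{2L}X^{2f}Y^{-1/2}.
\end{equation}

\textbf{Case 1:} $Y=q$. Let $\sigma$ be the law of $g_{w_I}$ in $G_q$. Each value of $w_I$ has probability at most $2^{2L}X^{2f-4L}$. Lemma \ref{sl2}(a) with $H=(4X)^{2L}$ gives $\max\sigma\ll32^{2L}X^{2f}/|G_q|$. The operator to be estimated has the form $\sum_g\sigma_1(g)\pi(g)$ with $|\sigma_1|\le\sigma$. By Schur orthogonality, the square of its norm is at most
$$\frac{|G_q|}{\dim\pi}\sum_g|\sigma_1(g)|^2\le\frac{|G_q|\max\sigma}{\dim\pi}.$$
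Now Lemma \ref{sl2}(c) gives (\ref{kappa}).

\textbf{Case 2:} $Y=|t|$. Write $w_I=uv$ with $L$ letters in each part, and put $\xi=x\cdot u$, $\zeta=[vz]$. Then
\begin{equation}\label{junction}
j(x,uvz)=j(x,u)\,\K{vz}\,(1+\xi\zeta).
\end{equation}
So a matrix coefficient of our operator between unit vectors has the form
\begin{equation}\label{bilin}
\E\,(1+\xi\zeta)^{it}\,\bigl(\phi_2(v),\phi_1(u)\bigr),
\end{equation}
where $\phi_1(u)$ and $\phi_2(v)$ are unit vectors. Let $\alpha$ and $\beta$ be the largest probabilities with which $\xi$ and $\zeta$, respectively, fall in an interval of length $1/Y$. Put $F(y)=\E_v(1+y\zeta)^{it}\phi_2(v)$. By the inequalities of Cauchy--Schwarz and Sobolev, the squared modulus of (\ref{bilin}) is at most
$$\E_u\|F(\xi)\|^2\ll\alpha Y\int_0^1\bigl(\|F\|^2+Y^{-2}\|F'\|^2\bigr)dy.$$
Majorize the indicator of $[0,1]$ by a fixed smooth function supported in $[-1/2,2]$, and expand the squares. The phase belonging to a pair $\zeta,\zeta'$ has derivative $t(\zeta-\zeta')/((1+y\zeta)(1+y\zeta'))$. Two integrations by parts show that the integral is
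$$\ll\E\,(1+Y|\zeta-\zeta'|)^{-2}\ll\beta,$$
where $\zeta'$ is an independent copy of $\zeta$. Thus $\kappa^2\ll\alpha\beta Y$.

The point $\xi$ lies in $I(\overleftarrow u)$. These cylinders have disjoint interiors and lengths between $\frac12(4X)^{-2L}$ and $1/Y$. So an interval of length $1/Y$ meets at most $6(4X)^{2L}/Y$ of them. If $u$ has $f_1$ prescribed letters, it follows that $\alpha\ll32^LX^{2f_1}/Y$. In the same way $\beta\ll32^LX^{2(f-f_1)}/Y$. This proves (\ref{kappa}) in the second case.

Suppose now that $f\le12\epsilon_0L$. Since $32^2\le X^{12\epsilon_0}$, we have $32^{2L}X^{2f}\le Y^{72\epsilon_0C_0}=Y^{0.06}$, so $\kappa\ll Y^{-0.22}$. Taking $\ell=L$ in Lemma \ref{iter}, we get $\kappa+2\vartheta\le Y^{-1/6}$.

There are at least $n/(6L)$ disjoint intervals of $3L$ positions. At most $n/(12L)$ of them contain more than $12\epsilon_0L$ elements of $J$. Hence
$$\|\mathcal T\|\le Y^{-n/(72L)}\le X^{-n/(144C_0)}\le X^{-\epsilon_0n}.$$
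The lemma is proved.

\begin{Le}\label{small}
Let $|J|\le\epsilon_0n$ and $Y<X$. If $q>1$ or $|t|\ge t_0$, then $\|\mathcal T\|\ll e^{-cn}$.
\end{Le}

Proof. We use the four letters
$$u_1=(X-1,1),\quad u_2=(X,1),\quad v_1=(1,X-1),\quad v_2=(1,X).$$

Suppose first that $|t|<t_0$, so that $\pi$ is nontrivial. Direct calculation gives $g_{v_1}^{-1}g_{v_2}=T_1$ and $g_{u_1}^{-1}g_{u_2}=T_2$. By Lemma \ref{sl2}(b) and the parallelogram law, a uniform letter $b$ satisfies $\|\E\,\pi(g_b)\|\le1-\tau_0^2/(4|\Sigma|)$. Also $1\le j(x,bz)/(X\K z)\le8$, so $j(x,bz)^{it}$ is within $3t_0$ of a constant of modulus one. As $t_0$ is small, every free position is $(1-c)$-contracting.

Suppose next that $t_0\le|t|<X$. Consider two adjacent free positions, and write a matrix coefficient in the form (\ref{bilin}). The points $\xi_i=x\cdot u_i$ and $\zeta_l=[v_lz]$ are
$$\xi_i=1-\frac1{X+i-1+x},\qquad\zeta_l=1-\frac1{X+l-1+[z]}.$$
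So $\xi_2-\xi_1$ and $\zeta_2-\zeta_1$ lie in $[X^{-2}/2,X^{-2}]$. Since $\partial_\xi\partial_\zeta\log(1+\xi\zeta)\in[1/4,1]$, the mixed second difference $\Delta$ of $\log(1+\xi_i\zeta_l)$ lies in $[X^{-4}/16,X^{-4}]$.

The $2\times2$ matrix $((1+\xi_i\zeta_l)^{it})$ has Hilbert--Schmidt norm $2$, and its determinant has modulus $|e^{it\Delta}-1|\gg1$. Its operator norm is therefore at most $2-c$. So the four corresponding terms of (\ref{bilin}) contribute at most $(4-2c)|\Sigma|^{-2}$. Estimating the other terms trivially, we see that the pair of positions is $(1-c)$-contracting, with a smaller $c$.

In either case choose $\ell=O(1)$ so that $2\vartheta\le c/2$. For large $n$ there are at least $n/4$ disjoint pairs of adjacent free positions. So Lemma \ref{iter} applies with $m\gg n$. The lemma is proved.

\begin{Th}\label{maj}
We have $\E_BZ\ll N^{-c}$.
\end{Th}

Proof. Let $n\in\mathcal N$, $q\le Q$, $(a,q)=1$ and $|t|\le Q^2$. By (\ref{range}), $X^n\ge(N/2)^{1/2}$, so $Q^2\le X^{\epsilon_0n}$. Decompose the function $h(g)=e(ag_{22}/q)$ on $G_q$ into its isotypic components $h_\pi$. Norms are taken with respect to the uniform probability measure.

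Let $q'\mid q$. Given $g\bmod q'$, the bottom row of $g$ is uniform among its $\varphi_2(q)/\varphi_2(q')$ primitive lifts modulo $q$. Detect primitivity by M\"obius inversion over $d\mid q$ with $(d,q')=1$. For each $d$, the entry $g_{22}$ runs over a class modulo $dq'$. So the sum of $h$ vanishes unless $dq'=q$, and in that case it has a single term. It follows that the trivial component of $h$ is $\gamma(q)$, and that
$$\|h_\pi\|_2\le\varphi_2(q')/\varphi_2(q)\qquad\text{if }\pi\text{ has level }q'.$$

Let $w$ be a $J$-word with $|J|\le\epsilon_0n$. Then
$$\E\,\Phi_{a,q,t}(w)=\sum_{\pi\ne1}\E\,h_\pi(g_w)\K w^{it}+\gamma(q)\bigl(1-\chi(t/t_0)\bigr)\E\,\K w^{it}.$$
By Fourier inversion on $G_q$, the term belonging to $\pi$ is at most $\dim\pi\cdot\|h_\pi\|_2\,\|\mathcal T\|$ in modulus. Moreover $\sum_\pi\dim\pi\cdot\|h_\pi\|_2\le|G_q|^{1/2}\le q^{3/2}$. We use Lemma \ref{large} when $|t|$ or the level is at least $X$. There remain $O(1)$ representations, each with $\|h_\pi\|_2\ll q^{-2}$, and for these we use Lemma \ref{small}. This is allowed because the trivial representation occurs only when $|t|\ge t_0$. We get
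$$\E\,\Phi_{a,q,t}(w)\ll q^{3/2}X^{-\epsilon_0n}+q^{-2}e^{-cn}\mathbf 1_{|t|<X}.$$

In Lemma \ref{pair}, the sets with $|J|>\epsilon_0n$ have total weight at most $2^nR^{-\epsilon_0n}\le X^{-\epsilon_0n/2}$. Since $|\Phi_{a,q,t}|\le2$, it follows that
$$\E_B|A_n\Phi_{a,q,t}|\ll q^{3/2}N^{-\epsilon_0/8}+q^{-2}N^{-c}\mathbf 1_{|t|<X}.$$
For $|t|>Q^2$ we use the trivial bound. Altogether
$$\E_BZ\ll\bigl(Q^{9/2}N^{-\epsilon_0/8}+N^{-c}\log Q+Q^{-2}\bigr)\log N,$$
and $Q=N^{\epsilon_0/100}$. The theorem is proved.

\section{Proof of Theorems \ref{main} and \ref{sub}}\label{end}

Apply Markov's inequality to Theorems \ref{minor} and \ref{maj}, and then the Borel--Cantelli lemma. For almost every $B$, the inequalities (\ref{cond}) hold for all large powers of two $N$, with a smaller $c$. Lemma \ref{suff} now gives Theorem \ref{main}.

The upper bound in Theorem \ref{sub} is $|\D_B(N)|\le\sum_{X^n\le N}R^n$. For the lower bound, Lemmas \ref{pair} and \ref{atom} give
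$$\E_B\sum_k\nu_n(k)^2\le\sum_JR^{-|J|}6^nX^{|J|+2-n}=X^2\Bigl(\frac6X+\frac6R\Bigr)^n\le X^2\Bigl(\frac{12}R\Bigr)^n.$$
So almost surely $\sum_k\nu_n(k)^2\le(24/R)^n$ for all large $n$. By the Cauchy--Schwarz inequality, the words of $\Omega_n$ then have at least $(R/24)^n$ distinct continuants. Take $n=\lfloor\log N/\log4X\rfloor$. Both theorems are proved.

\section{Proof of Theorem \ref{every} and Corollary \ref{cor}}

Put $D=X^\epsilon$ and fix $q$ in the stated range. Let $m$ be the least positive integer with $Y:=q^{1/(2m)}\le X^{1-2\epsilon}$, and put $n=2m$. Then $m\ge1/\epsilon$, and the minimality of $m$ gives $Y\ge X^{1-3\epsilon}$. Also $n\le\log q\le D^{1/4}$. Let $\mathcal H$ be the set of words of even length with continuant $q$ and all partial quotients at most $D$.

\begin{Le}\label{kor}
We have $|\mathcal H|\ge q/D$.
\end{Le}

Proof. Suppose that $a/q=[u,d,v]$ with $d>D$. Then $x=\K u$ and $y=\K v$ satisfy $xy\le q/D$ and $ax\equiv\pm y\pmod q$. If $(x,q)=g$, then $g\mid y$, and the pair $x,y$ accounts for at most $2g$ values of $a$. So the number of such $a$ is at most
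$$\sum_{g\mid q}2g\cdot\frac q{Dg^2}(1+\log q)\le\frac{2q(1+\log q)^2}D\ll qD^{-1/2}.$$
On the other hand, $\varphi(q)\gg q/\log q\ge qD^{-1/4}$. The lemma is proved.

\begin{Le}\label{spr}
Each $w\in\mathcal H$ can be written as $b_1\cdots b_n$, with nonempty words $b_i$ of continuant at most $X$, in such a way that for all $w\in\mathcal H$ and all $J\subset\{1,\ldots,n\}$,
\begin{equation}\label{spread}
\bigl|\{w'\in\mathcal H:\ b_i'=b_i\text{ for all }i\in J\}\bigr|\le\sigma^{|J|}|\mathcal H|,\qquad\sigma=\frac{108D^5}Y.
\end{equation}
\end{Le}

Proof. Write $w=uv$, where $u$ is the longest prefix with $\K u\le\sqrt q=Y^m$. Adding one partial quotient multiplies a continuant by at most $2D$. So by (\ref{mult}), each of the words $W=u$ and $W=\overleftarrow v$ satisfies $Y^m/(2D)\le\K W\le2DY^m$.

For $0\le i<m$, let $W_i$ be the shortest prefix of $W$ with continuant at least $Y^i$, and let $W_m=W$. These prefixes cut $W$ into $m$ blocks. By (\ref{mult}), each block $b$ satisfies
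$$Y/(8D^2)\le\K b\le2DY\le X.$$
Reversing the blocks of $\overleftarrow v$, we obtain a decomposition of $w$ into $n$ blocks.

Suppose that $k$ of the blocks of $u$ are prescribed. Cut the expansion of a real number in $[0,1]$ at $W_1,\ldots,W_{m-1}$ by the same rule. Given $W_{i-1}$, the expansion continues with a prescribed block $b$ with conditional Lebesgue probability
$$\frac{|I(W_{i-1}b)|}{|I(W_{i-1})|}\le2\K b^{-2}\le\Bigl(\frac{12D^2}Y\Bigr)^2.$$
So the set of real numbers having all $k$ prescribed blocks has measure at most $(12D^2/Y)^{2k}$. For the $m$-th block, this means that the expansion continues with it after $W_{m-1}$.

Up to a null set, this set is a union of cylinders with disjoint interiors. They have the form $I(W_m)$ if the $m$-th block is prescribed, and $I(W_{m-1})$ otherwise. A cylinder $I$ that arises from a word of $\mathcal H$ has length at least $1/(8D^2q)$. It therefore contains at most $q|I|+1\le9D^2q|I|$ fractions with denominator $q$. So at most $9D^2q(12D^2/Y)^{2k}$ words of $\mathcal H$ have the prescribed blocks.

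The same argument applies to the blocks of $v$, with $[\overleftarrow w]$ in place of $[w]$. For one of the two halves, $k\ge|J|/2$. Since $9D^2q\le9D^3|\mathcal H|$ by Lemma \ref{kor}, we obtain (\ref{spread}) for nonempty $J$. For empty $J$ it is trivial. The lemma is proved.

We use Janson's inequality \cite[Theorem 2.14]{JLR} in the following form. Let $\mathcal S$ be a random subset of a finite set, with elements included independently, and let $(E_w)$ be a family of subsets. Put
$$M=\sum_w\PP(E_w\subset\mathcal S),\qquad\Delta=\sum_{E_w\cap E_{w'}\ne\emptyset}\PP(E_w\cup E_{w'}\subset\mathcal S),$$
where the second sum is over ordered pairs and includes $w=w'$. Then the probability that $\mathcal S$ contains no $E_w$ is at most $\exp(-M^2/(2\Delta))$.

Put $p=X^{2s-2}/n$. Let $\mathcal S$ contain each pair $(i,b)$, where $1\le i\le n$ and $b$ is a nonempty word with $\K b\le X$, independently with probability $p$. A given word occurs in $\mathcal S$ with probability at most $X^{2s-2}$. So we can couple $\mathcal S$ with $\B$ in such a way that all words occurring in $\mathcal S$ belong to $\B$.

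For $w\in\mathcal H$ let $E_w=\{(i,b_i):1\le i\le n\}$. Then $M=|\mathcal H|p^n$. Also
$$n\sigma/p\le108n^2X^{-12\epsilon}\le X^{-10\epsilon}.$$
Hence (\ref{spread}) gives
$$\Delta\le|\mathcal H|^2\sum_{J\ne\emptyset}\sigma^{|J|}p^{2n-|J|}=M^2\bigl((1+\sigma/p)^n-1\bigr)\le2M^2X^{-10\epsilon}.$$
So $q$ fails to be represented with probability at most $\exp(-X^{10\epsilon}/4)$. Summing over $q\le\exp(X^{\epsilon/4})$ proves the first assertion of Theorem \ref{every}.

At most $2d$ nonempty words have continuant $d$. So for $s<s'<1$,
\begin{equation}\label{press}
\E\sum_{b\in\B}\K b^{-2s'}\ll_{s'}X^{2s-2s'}.
\end{equation}
If the sum is less than $1$, then (\ref{mult}) and (\ref{cyl}) show that the limit set has dimension at most $s'$. Markov's inequality completes the proof of Theorem \ref{every}.

For Corollary \ref{cor}, we may assume $s<1$. Choose $s_0\in(1/2,s)$, and let $\B$ be the union of the random sets of Theorem \ref{every} with parameter $s_0$ and $X=2^i$, $i\ge i_0$. Take $i_0$ large. By (\ref{press}), with positive probability $\sum_{b\in\B}\K b^{-2s}<1$ and the first assertion of the theorem holds for every $i\ge i_0$. For a large $q$, use the least $X=2^i$ with $q\le\exp(X^{\epsilon/4})$, where $\epsilon=(2s_0-1)/20$.

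Finally, let $s\le1/2$ and $\sum_{b\in\B}\K b^{-2s}<1$. By (\ref{mult}), the sum of $\K w^{-1}$ over all concatenations $w$ converges. So their continuants cannot include all large integers. The corollary is proved.

\begin{thebibliography}{99}

\bibitem{Z} S. K. Zaremba, La m\'ethode des ``bons treillis'' pour le calcul des int\'egrales multiples, in \emph{Applications of Number Theory to Numerical Analysis}, Academic Press, 1972, 39--119.

\bibitem{Hen} D. Hensley, A polynomial time algorithm for the Hausdorff dimension of continued fraction Cantor sets, \emph{J. Number Theory} 58 (1996), 9--45.

\bibitem{BK} J. Bourgain, A. Kontorovich, On Zaremba's conjecture, \emph{Ann. of Math.} 180 (2014), 137--196.

\bibitem{RS} J. Rickards, K. E. Stange, Reciprocity obstructions in semigroup orbits in $SL(2,\Z)$, \emph{Duke Math. J.} 174 (2025), 3197--3244.

\bibitem{FK} D. A. Frolenkov, I. D. Kan, A reinforcement of the Bourgain--Kontorovich's theorem by elementary methods II, arXiv:1303.3968.

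\bibitem{Hu} S. Huang, An improvement to Zaremba's conjecture, \emph{Geom. Funct. Anal.} 25 (2015), 860--914.

\bibitem{MOW} M. Magee, H. Oh, D. Winter, Uniform congruence counting for Schottky semigroups in $SL_2(\Z)$, with an appendix by J. Bourgain, A. Kontorovich and M. Magee, \emph{J. Reine Angew. Math.} 753 (2019), 89--135.

\bibitem{K3} I. D. Kan, A strengthening of a theorem of Bourgain--Kontorovich III, arXiv:1407.4054.

\bibitem{K5} I. D. Kan, A strengthening of a theorem of Bourgain--Kontorovich V, arXiv:1604.04884.

\bibitem{K6} I. D. Kan, A strengthening of the Bourgain--Kontorovich method: three new theorems, \emph{Sb. Math.} 212 (2021).

\bibitem{Ko} N. M. Korobov, \emph{Number-Theoretic Methods in Approximate Analysis}, Fizmatgiz, Moscow, 1963 (in Russian).

\bibitem{MMS} N. Moshchevitin, B. Murphy, I. Shkredov, On Korobov bound concerning Zaremba's conjecture, arXiv:2212.14646.

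\bibitem{Sh} I. D. Shkredov, On some results of Korobov and Larcher and Zaremba's conjecture, arXiv:2603.14116.

\bibitem{Zh} X. Zhang, Expansion in $SL_2(\Z/q\Z)$ and Zaremba's conjecture, arXiv:2605.02518.

\bibitem{Do} D. Dolgopyat, On decay of correlations in Anosov flows, \emph{Ann. of Math.} 147 (1998), 357--390.

\bibitem{SX} P. Sarnak, X. Xue, Bounds for multiplicities of automorphic representations, \emph{Duke Math. J.} 64 (1991), 207--227.

\bibitem{BD} J. Bourgain, S. Dyatlov, Fourier dimension and spectral gaps for hyperbolic surfaces, \emph{Geom. Funct. Anal.} 27 (2017), 744--771.

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan, J. Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021), 475--495.

\bibitem{Se} A. Selberg, On the estimation of Fourier coefficients of modular forms, \emph{Proc. Sympos. Pure Math.} 8 (1965), 1--15.

\bibitem{Lu} A. Lubotzky, \emph{Discrete Groups, Expanding Graphs and Invariant Measures}, Birkh\"auser, 1994.

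\bibitem{GN} A. Gorodnik, A. Nevo, Counting lattice points, \emph{J. Reine Angew. Math.} 663 (2012), 127--176.

\bibitem{JLR} S. Janson, T. {\L}uczak, A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\end{thebibliography}

\end{document}
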